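\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\def\d{\mathrm{d}}
\def\L{\mathcal{L}}
\def\Y{\mathcal{Y}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\oo{\mathbf{0}}
\def\hh{\mathbf{h}}
\def\kk{\mathbf{k}}
\def\ll{\mathbf{l}}
\def\mm{\mathbf{m}}
\def\nn{\mathbf{n}}
\def\vv{\mathbf{v}}
\def\yy{\mathbf{y}}
\def\JJ{\mathbf{J}}
\def\MM{\mathbf{M}}
\def\YY{\mathbf{Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf A direct derivation of the smoothing distributions for Fleming--Viot and Dawson--Watanabe diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ascolani, Lijoi and Ruggiero that the state of a Fleming--Viot or Dawson--Watanabe diffusion, given samples taken at finitely many earlier, concurrent and later times, is distributed as a finite mixture of Dirichlet or gamma random measures. The proof covers both models at once, and uses only their transition functions, conjugacy at a single time and Vandermonde's identity. It expresses the joint law of the state and the data as a finite sum indexed by subsets of the observations, from which the smoothing distribution can be read off. No dual process, filtering theorem or limit over partitions is needed. The same sum gives a single recursion for the mixture weights, valid whether the mutation offspring distribution is discrete, nonatomic or a combination of the two.
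\end{abstract}

\section{Introduction and summary of results}

\subsection{Problem statement}

Suppose a population evolves as a Fleming--Viot (FV) or a Dawson--Watanabe (DW) diffusion, and is seen only through finite samples taken at times $t_0<\dots<t_N$. This is a hidden Markov model \citep{CMR05} with a measure-valued \emph{signal}, and the law of the signal at time $t_i$ given all the samples is its \emph{smoothing distribution}.

Exact inference through finite mixtures was developed by \cite{CG06}, and was linked to duality by \cite{PR14}. On this basis \cite{PRS16} solved the filtering problem for FV and DW signals, and \cite{KKK21} solved the smoothing problem for finite-dimensional ones. The smoothing distributions of FV and DW signals were then found by \cite{ALR23}. See \cite{ADR24} for an implementation, and \cite{DRS25} for a related analysis, again by duality, of two-parameter Poisson--Dirichlet signals.

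The obstacle in the measure-valued case is that the laws of a sample under different states have in general no common dominating measure, so there is no likelihood to insert in Bayes' formula. The proof in \cite{ALR23}, which is the only one we know, gets around this by binning the data. It applies the duality of the projected signal, identifies the projected posterior through de Finetti's theorem, and refines the bins by martingale convergence. A recursion built on the filters of \cite{PRS16} then leads from three collection times to any number. Here we compute instead the joint law of the state and the unbinned data, which makes all of these steps unnecessary.

To describe the models, let $\Y$ be a Polish space and $\alpha$ a finite non-null Borel measure on $\Y$, with total mass $\theta$. Write $|x|=x(\Y)$ for a measure $x$, and $\delta_{\vv}$ for the sum of the unit masses at the coordinates of a vector $\vv$. Let $\Pi_\alpha$ be the law of the Dirichlet random measure with parameter $\alpha$, and $\Gamma^\beta_\alpha$ that of the gamma random measure with shape $\alpha$ and rate $\beta>0$. The two signals are specified by the transition functions \citep{EG93a,EG93b}
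\begin{align}
P^{\rm FV}_t(x,\d x')&=\sum_{m\ge0}d_m(t)\int_{\Y^m}x^m(\d\vv)\,\Pi_{\alpha+\delta_\vv}(\d x'),\label{FV}\\
P^{\rm DW}_t(x,\d x')&=e^{-S_t|x|}\sum_{m\ge0}\frac{S_t^m}{m!}\int_{\Y^m}x^m(\d\vv)\,\Gamma^{\beta+S_t}_{\alpha+\delta_\vv}(\d x'),\qquad S_t=\frac{\beta}{e^{\beta t/2}-1}.\label{DW}
\end{align}
Here $(d_m(t))_{m\ge0}$ is the law at time $t$ of the death process that starts at infinity and jumps from $m$ to $m-1$ at rate $\lambda_m=m(\theta+m-1)/2$. We denote either signal by $X$ and, as in \cite{ALR23}, start it from its stationary law, $\Pi_\alpha$ or $\Gamma^\beta_\alpha$.

Given the signal, samples taken at different times are independent. In the FV model, the sample at $t_r$ consists of a fixed number of \emph{iid} observations from $X_{t_r}$. In the DW model it consists of a fixed number $c_r$ of independent draws, each made of a Poisson$(|X_{t_r}|)$ number of \emph{iid} observations from $X_{t_r}/|X_{t_r}|$. Empty samples are allowed, so any time of interest can be included among the $t_r$.

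\subsection{Summary of results}

Let $\YY$ denote the whole dataset, $y_1,\dots,y_K$ its distinct values, and $\nn_r\in\Z_+^K$ their multiplicities at time $t_r$. We prove the following statement, which is Theorem 1.1 of \cite{ALR23} with the index set specified.

\begin{theorem}\label{main}
Let $0\le i\le N$ and $\MM=\{\mm\in\Z_+^K:\nn_i\le\mm\le\nn_0+\dots+\nn_N\}$. In the FV model there are weights $w_\mm\ge0$ with unit sum such that, almost surely,
\[
\L(X_{t_i}\mid\YY)=\sum_{\mm\in\MM}w_\mm\,\Pi_{\alpha+\sum_{j}m_j\delta_{y_j}}.
\]
In the DW model there are a constant $b\ge0$ and weights $w_\mm\ge0$ with unit sum such that, almost surely,
\[
\L(X_{t_i}\mid\YY)=\sum_{\mm\in\MM}w_\mm\,\Gamma^{\beta+b}_{\alpha+\sum_{j}m_j\delta_{y_j}}.
\]
\end{theorem}

The reason behind the result is simple. In \eqref{FV} and \eqref{DW}, a finite sample from $x'$ depends on $x$ only through those coordinates of $\vv$ that it copies, and the other coordinates integrate out. The copied ones form a sample from $x$, and their values appear among the observations. Thus a sample taken at one time acts, at any other time, like a subsample of itself. Repeating this from both ends of the time interval leaves a single sample at $t_i$, to which ordinary conjugacy applies.

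The ingredients have a history. Counting the copied coordinates is the idea behind the construction of the FV process in \cite{WHN07}, whose Theorem 3.1 amounts to Lemma \ref{urn} below at the level of total masses. It is a form of the lines-of-descent description of a sample \citep{T84,EG93a}. When evaluated on the cells of a partition, our formula \eqref{prop} is equivalent to the duality relation used in \cite{PR14} and \cite{PRS16}. Splitting the data into past, present and future is standard, and is also done in \cite{KKK21} and \cite{ALR23}. Our contribution is to prove and iterate \eqref{prop} as an identity between measures on the sample space itself. Besides the shorter proof, this gives the weights for every $\alpha$, including those with both atoms and a diffuse part, for which \cite{ALR23} do not work them out.

\subsection{General notation and organisation of the paper}

We write $a^{(n)}=a(a+1)\cdots(a+n-1)$ and $a_{[n]}=a(a-1)\cdots(a-n+1)$, both equal to one if $n=0$. Inequalities between vectors are componentwise, and $|\kk|=\sum_jk_j$. Observations are indexed by finite sets of labels. For $\yy=(y^u)_{u\in H}\in\Y^H$ and $J\subset H$ we set $\yy_J=(y^u)_{u\in J}$, and $x^H$ is the product of copies of $x$ on $\Y^H$.

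Section \ref{sec:polya} contains the one combinatorial identity we need, and Section \ref{sec:signals} proves Theorem \ref{main}. Section \ref{sec:weights}, on which that proof does not depend, evaluates the weights and the predictive distributions.

\section{Some identities for P\'olya measures}\label{sec:polya}

For a finite measure $\mu$ on $\Y$ and a set $H$ of $n$ labels, numbered in any order, define the unnormalised P\'olya urn measure
\[
\mu^{(H)}(\d\yy)=\mu(\d y^1)\,(\mu+\delta_{y^1})(\d y^2)\cdots(\mu+\delta_{y^1}+\dots+\delta_{y^{n-1}})(\d y^n).
\]
Call \emph{cell} a product of $n$ sets taken from a finite Borel partition $(B_j)$ of $\Y$. If $B_j$ occurs $n_j$ times in the cell, then $x^H$ gives it mass $\prod_jx(B_j)^{n_j}$ and $\mu^{(H)}$ gives it mass $\prod_j\mu(B_j)^{(n_j)}$. Measurable rectangles are finite disjoint unions of cells, so a finite measure on $\Y^H$ is determined by its values on cells. In particular, the order of the labels is irrelevant.

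The classical conjugacy of Dirichlet and gamma random measures \citep{F73,BM73,L82} states that, for $\mu$ non-null, $s>0$ and $c\ge0$,
\begin{equation}\label{conj}
\begin{aligned}
\Pi_\mu(\d x)\,x^H(\d\yy)&=\frac{1}{|\mu|^{(n)}}\,\mu^{(H)}(\d\yy)\,\Pi_{\mu+\delta_\yy}(\d x),\\
\Gamma^s_\mu(\d x)\,e^{-c|x|}x^H(\d\yy)&=\frac{s^{|\mu|}}{(s+c)^{|\mu|+n}}\,\mu^{(H)}(\d\yy)\,\Gamma^{s+c}_{\mu+\delta_\yy}(\d x).
\end{aligned}
\end{equation}
Tested on a cell and on a function of $(x(B_j))_j$, these are the usual updates of a Dirichlet vector and of independent gamma variables.

The next lemma integrates out the initial composition of an urn.

\begin{lemma}\label{urn}
For every finite non-null measure $x$, integer $m\ge0$ and finite set $H$,
\[
\int_{\Y^m}x^m(\d\vv)\,(\alpha+\delta_\vv)^{(H)}(\d\yy)
=\sum_{J\subset H}m_{[|J|]}\,|x|^{m-|J|}\,x^J(\d\yy_J)\,(\alpha+\delta_{\yy_J})^{(H\setminus J)}(\d\yy_{H\setminus J}).
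\]
\end{lemma}

\begin{proof}
By homogeneity we may take $|x|=1$. On a cell as above, the left side equals $\E\prod_j(\alpha(B_j)+M_j)^{(n_j)}$, where $(M_j)$ is multinomial with $m$ trials and probabilities $x(B_j)$. Vandermonde's identity for $(M+a+n-1)_{[n]}$ reads
\begin{equation}\label{vand}
(a+M)^{(n)}=\sum_{k=0}^n\binom nk M_{[k]}\,(a+k)^{(n-k)},
\end{equation}
and the multinomial factorial moments are $\E\prod_j(M_j)_{[k_j]}=m_{[|\kk|]}\prod_jx(B_j)^{k_j}$. The left side is therefore
\[
\sum_{\kk\le\nn}m_{[|\kk|]}\prod_j\binom{n_j}{k_j}x(B_j)^{k_j}\,(\alpha(B_j)+k_j)^{(n_j-k_j)}.
\]
The right side has the same value, as one sees by grouping the sets $J$ according to the number $k_j$ of their labels that the cell assigns to $B_j$.
\end{proof}

\section{Fleming--Viot and Dawson--Watanabe signals}\label{sec:signals}

\subsection{Preliminary results}

To treat the two models together we carry a \emph{rate} $c\ge0$, with the convention that all rates, including $c_r$ and $S_t$, are zero in the FV model. Set
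\[
\text{FV:}\quad \nu^c_\mu=\Pi_\mu,\quad \zeta_c(n)=\frac1{\theta^{(n)}};\qquad\quad
\text{DW:}\quad \nu^c_\mu=\Gamma^{\beta+c}_\mu,\quad \zeta_c(n)=\frac{\beta^\theta}{(\beta+c)^{\theta+n}}.
\]
The initial law is then $\nu=\nu^0_\alpha$, and \eqref{conj} gives
\begin{equation}\label{update}
\nu(\d x)\,e^{-c|x|}x^H(\d\yy)=\zeta_c(|H|)\,\alpha^{(H)}(\d\yy)\,\nu^c_{\alpha+\delta_\yy}(\d x).
\end{equation}
Applying this to the factor $e^{-S_t|x|}x^m(\d\vv)$ in \eqref{FV} or \eqref{DW} shows that $\nu(\d x)P_t(x,\d x')$ is a mixture, over $m$ and $\vv$, of the symmetric measures $\nu^{S_t}_{\alpha+\delta_\vv}(\d x)\,\nu^{S_t}_{\alpha+\delta_\vv}(\d x')$. This recovers the known reversibility
\begin{equation}\label{rev}
\nu(\d x)P_t(x,\d x')=\nu(\d x')P_t(x',\d x).
\end{equation}

We now move a sample across an interval of length $t>0$.

\begin{proposition}\label{move}
For every rate $c$ and finite set $H$,
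\begin{equation}\label{prop}
\int P_t(x,\d x')\,e^{-c|x'|}(x')^H(\d\yy)=\sum_{J\subset H}e^{-C_t(c)|x|}x^J(\d\yy_J)\;G^{t,c}_{H,J}(\yy_J,\d\yy_{H\setminus J}),
\end{equation}
where $G^{t,c}_{H,J}(\yy_J,\cdot)=\kappa_{t,c}(|H|,|J|)\,(\alpha+\delta_{\yy_J})^{(H\setminus J)}$ does not depend on $x$. The constants are
\begin{align*}
\text{\rm FV:}\quad &C_t(c)=0, &&\kappa_{t,c}(n,l)=\sum_{m\ge0}d_m(t)\frac{m_{[l]}}{(\theta+m)^{(n)}},\\
\text{\rm DW:}\quad &C_t(c)=(1-\rho)S_t, &&\kappa_{t,c}(n,l)=\frac{\rho^\theta(\rho S_t)^l}{(\beta+S_t+c)^n},\qquad \rho=\frac{\beta+S_t}{\beta+S_t+c}.
\end{align*}
\end{proposition}

\begin{proof}
Let $n=|H|$. Insert \eqref{FV} or \eqref{DW} and integrate out $x'$ by \eqref{conj}, with $\mu=\alpha+\delta_\vv$. The left side of \eqref{prop} becomes
\[
e^{-S_t|x|}\sum_{m\ge0}\gamma_m\int_{\Y^m}x^m(\d\vv)\,(\alpha+\delta_\vv)^{(H)}(\d\yy),
\]
where $\gamma_m=d_m(t)/(\theta+m)^{(n)}$ in the FV model and $\gamma_m=\rho^{\theta+m}S_t^m/\{m!\,(\beta+S_t+c)^n\}$ in the DW model. By Lemma \ref{urn}, the term indexed by a set $J$ of size $l$ has coefficient $e^{-S_t|x|}\sum_m\gamma_m m_{[l]}|x|^{m-l}$. In the FV model $|x|=1$, so this is $\kappa_{t,c}(n,l)$, which is finite since $l\le n$. In the DW model it is $e^{-C_t(c)|x|}\kappa_{t,c}(n,l)$, because $\sum_m(\rho S_t)^m m_{[l]}|x|^{m-l}/m!=(\rho S_t)^le^{\rho S_t|x|}$.
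\end{proof}

\subsection{Smoothing distributions}

Let $U_0,\dots,U_N$ be disjoint sets labelling the observations at the different times, and let $U$ be their union. In the DW model the sizes of the draws are part of the data, and we work on any one of the countably many events that fix them. In both models, given $X_{t_r}=x$, the law of the sample at $t_r$ is then
\begin{equation}\label{lik}
e^{-c_r|x|}\,x^{U_r}(\d\yy_{U_r})
\end{equation}
up to a constant factor, which in the DW model is the product of the reciprocal factorials of the sizes.

Fix $i$. For $r\ne i$, let $r'$ be the neighbour of $r$ in the direction of $i$, and let $\Delta_r=|t_r-t_{r'}|$. Working from both ends towards $i$, define the rates
\[
e_r=c_r+\sum_{s:\,s'=r}b_s\quad(0\le r\le N),\qquad b_r=C_{\Delta_r}(e_r)\quad(r\ne i),\qquad b=e_i.
\]
A \emph{selection} is a family $\JJ=(J_r)_{r\ne i}$ of sets such that $J_r\subset H_r$, where
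\[
H_r=U_r\cup\bigcup_{s:\,s'=r}J_s\qquad(0\le r\le N).
\]
In words, $H_r$ is the set of labels present at $t_r$, and $J_r$ is the subset passed on towards $t_i$. There are finitely many selections.

\begin{theorem}\label{joint}
Up to a constant factor, the joint law of $(\YY,X_{t_i})$ is
\begin{equation}\label{jointlaw}
\sum_{\JJ}\xi_\JJ(\d\yy)\;\nu^b_{\alpha+\delta_{\yy_{H_i}}}(\d x),
\end{equation}
where $\xi_\JJ$ is the finite measure on $\Y^U$ given, with the kernels composed from $i$ outwards, by
\begin{equation}\label{xi}
\xi_\JJ(\d\yy)=\zeta_b(|H_i|)\,\alpha^{(H_i)}(\d\yy_{H_i})\prod_{r\ne i}G^{\Delta_r,e_r}_{H_r,J_r}(\yy_{J_r},\d\yy_{H_r\setminus J_r}).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{lik} and $i$ applications of \eqref{rev}, the joint law of the states $x_r=X_{t_r}$ and the data is proportional to
\[
\nu(\d x_i)\prod_{r\ne i}P_{\Delta_r}(x_{r'},\d x_r)\prod_{r=0}^Ne^{-c_r|x_r|}x_r^{U_r}(\d\yy_{U_r}).
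\]
Integrate out the $x_r$ with $r\ne i$, from both ends towards $i$. We claim that the removal of $x_r$ leaves a sum over $J_r\subset H_r$ of the factor $e^{-b_r|x_{r'}|}x_{r'}^{J_r}$ times the kernel $G^{\Delta_r,e_r}_{H_r,J_r}$, which involves no state. Indeed, by induction, when the turn of $x_r$ comes it appears only in $P_{\Delta_r}(x_{r'},\d x_r)$ and in
\[
e^{-c_r|x_r|}x_r^{U_r}\prod_{s:\,s'=r}e^{-b_s|x_r|}x_r^{J_s}=e^{-e_r|x_r|}x_r^{H_r},
\]
so the claim is \eqref{prop}. At the end $x_i$ appears only in $\nu(\d x_i)\,e^{-b|x_i|}x_i^{H_i}(\d\yy_{H_i})$, and \eqref{update} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{jointlaw}, the law of $\YY$ is proportional to $\xi=\sum_\JJ\xi_\JJ$. The Radon--Nikodym derivatives $w_\JJ=\d\xi_\JJ/\d\xi$ are nonnegative and add up to one, $\xi$-almost everywhere. Substituting $\xi_\JJ=w_\JJ\,\xi$ in \eqref{jointlaw} shows that
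\[
\L(X_{t_i}\mid\YY=\yy)=\sum_\JJ w_\JJ(\yy)\,\nu^b_{\alpha+\delta_{\yy_{H_i}}}.
\]
Since $U_i\subset H_i\subset U$, we have $\delta_{\yy_{H_i}}=\sum_jm_j\delta_{y_j}$ for some $\mm\in\MM$. Collecting the selections with the same $\mm$ completes the proof.
\end{proof}

\section{Mixture weights}\label{sec:weights}

\subsection{Preliminary results}

We first normalise the constants of Proposition \ref{move}, which removes the infinite series from the FV case. For that model the next lemma is known; see \cite{WHN07}, Sections 3 and 4. We include a proof for completeness.

\begin{lemma}\label{death}
For $0\le l\le n$, let $q_{t,c}(n,l)=\binom nl\kappa_{t,c}(n,l)\,\zeta_{C_t(c)}(l)/\zeta_c(n)$. In the FV model, $q_{t,c}(n,\cdot)$ is the law at time $t$ of the death process with rates $\lambda_m$ started at $n$. In the DW model, it is the binomial law with $n$ trials and success probability $S_t/(\beta+S_t+c)$.
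\end{lemma}

\begin{proof}
The DW case follows by substitution, since $\beta+C_t(c)=\rho(\beta+c)$. In the FV case $q_{t,c}(n,l)=\sum_md_m(t)A(m,l)$, where
\[
A(m,l)=\binom nl\frac{m_{[l]}\,(\theta+l)^{(n-l)}}{(\theta+m)^{(n)}}.
\]
Each $A(m,\cdot)$ is a probability vector by \eqref{vand}, and $A(m,n)\to1$ as $m\to\infty$. With $A(-1,l)=A(m,n+1)=0$, we have
\begin{align*}
2\lambda_mA(m-1,l)&=(m-l)(\theta+m+n-1)A(m,l),\\
2\lambda_{l+1}A(m,l+1)&=(m-l)(n-l)A(m,l),
\end{align*}
and the difference of the right sides is $2(\lambda_m-\lambda_l)A(m,l)$. This says that $Q_LA=AQ_n$, where $Q_L$ is the generator of the death process on $\{0,\dots,L\}$ and $A$ is restricted to the rows $m\le L$. Hence $e^{tQ_L}A=Ae^{tQ_n}$. Take row $L$ and let $L\to\infty$. Row $L$ of $e^{tQ_L}$ tends to $(d_m(t))_m$ in total variation, so the left side tends to $q_{t,c}(n,\cdot)$. The right side tends to row $n$ of $e^{tQ_n}$.
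\end{proof}

\subsection{Recursive computation}

Three quantities enter the weights. The first is the probability of thinning $\hh$ to $\kk\le\hh$ between $t_r$ and $t_{r'}$,
\[
p_r(\hh,\kk)=q_{\Delta_r,e_r}(|\hh|,|\kk|)\binom{|\hh|}{|\kk|}^{-1}\prod_{j=1}^K\binom{h_j}{k_j},
\]
which we set to zero if $\kk\not\le\hh$. The second plays the role of a marginal likelihood. With $a_j=\alpha(\{y_j\})$, it is
\[
f_c(\kk)=\zeta_c(|\kk|)\prod_{j=1}^Ka_j^{\langle k_j\rangle},\qquad
a^{\langle k\rangle}=\begin{cases}(k-1)!&\text{if }a=0\text{ and }k\ge1,\\ a^{(k)}&\text{otherwise.}\end{cases}
\]
The third is an indicator. Say that $y_j$ \emph{straddles} $r$ if it is observed both at or before the earlier of $t_r,t_{r'}$ and at or after the later one. Let $\chi_r(\kk)=1$ if $k_j>0$ for every $y_j$ that straddles $r$ and has $a_j=0$, and let $\chi_r(\kk)=0$ otherwise.

\begin{proposition}\label{weights}
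Let $g_{-1}$ and $g_{N+1}$ be the indicator function of $\{\oo\}$. For $r\ne i$, with $s=r-1$ if $r<i$ and $s=r+1$ if $r>i$, define
\[
g_r(\kk)=\frac{\chi_r(\kk)}{f_{b_r}(\kk)}\sum_{\ll}g_s(\ll)\,f_{e_r}(\nn_r+\ll)\,p_r(\nn_r+\ll,\kk).
\]
Then, in both models and for every $\alpha$, the weights in Theorem \ref{main} are
\[
w_\mm\propto f_b(\mm)\sum_{\kk+\nn_i+\kk'=\mm}g_{i-1}(\kk)\,g_{i+1}(\kk').
\]
\end{proposition}

\begin{proof}
As in \cite{A74}, split $\Y^U$ according to the pattern of ties. Fix a partition of $U$ into $K$ blocks, and consider the vectors that take distinct values $y_1,\dots,y_K$ on these blocks. On this set we compute the density of each $\xi_\JJ$ with respect to $\alpha(\d y_1)\cdots\alpha(\d y_K)$. The weights $w_\JJ$ are proportional to these densities. Let $\hh_r$ and $\kk_r$ count the labels of $H_r$ and $J_r$ in each block.

Apart from its constant, \eqref{xi} generates the coordinates one at a time, each from $\alpha$ plus unit masses at some earlier coordinates. The first coordinate of block $j$ must differ from all earlier ones, so it contributes $\alpha(\d y_j)$. Each later coordinate of that block must equal $y_j$, so it contributes $a_j$ plus the number of unit masses at $y_j$ in its urn. The density is therefore
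\[
\zeta_b(|\hh_i|)\prod_{r\ne i}\kappa_{\Delta_r,e_r}(|\hh_r|,|\kk_r|)\prod_{j=1}^KD_j(a_j),\qquad
D_j(a)=\frac1a\,a^{(h_{i,j})}\prod_{r\ne i}(a+k_{r,j})^{(h_{r,j}-k_{r,j})}.
\]
Here $1/a$ cancels the factor $a$ that corresponds to the first coordinate of the block, and $D_j$ is read as a polynomial. Set
\[
R_j=a_j^{\langle h_{i,j}\rangle}\prod_{r\ne i}a_j^{\langle h_{r,j}\rangle}\big/a_j^{\langle k_{r,j}\rangle}.
\]
If $a_j>0$, then $D_j(a_j)=R_j/a_j$, and $1/a_j$ is common to all selections. If $a_j=0$, then $D_j(0)=R_j$ when the factor $a$ occurs exactly once in $aD_j(a)$, and $D_j(0)=0$ otherwise.

The factor $a$ occurs once for each $r\ne i$ with $k_{r,j}=0<h_{r,j}$, and once for $i$ if $h_{i,j}>0$. Starting from any time at which $y_j$ is observed, move towards $i$, and stop at the first $r$ with $k_{r,j}=0$ or else at $i$. The stopping places so obtained are exactly the indices just listed. They all coincide if and only if $k_{r,j}>0$ whenever $y_j$ straddles $r$. Hence $\prod_jD_j(a_j)$ is proportional to $\prod_{r\ne i}\chi_r(\kk_r)\prod_jR_j$.

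Finally, $\prod_{r\ne i}\prod_j\binom{h_{r,j}}{k_{r,j}}$ selections have the same counts $(\kk_r)_{r\ne i}$. By the definitions of $q$, $p_r$ and $f$, their total weight is proportional to
\[
f_b(\hh_i)\prod_{r\ne i}\chi_r(\kk_r)\,p_r(\hh_r,\kk_r)\,\frac{f_{e_r}(\hh_r)}{f_{b_r}(\kk_r)},\qquad \hh_r=\nn_r+\sum_{s:\,s'=r}\kk_s.
\]
Summing over the $\kk_r$ from both ends towards $i$, subject to $\hh_i=\mm$, gives the stated recursion.
\end{proof}

For example, with $N=2$ and $i=1$, the pair $(\kk,\kk')$ contributes to the component $\mm=\kk+\nn_1+\kk'$ a weight proportional to
\[
\chi_0(\kk)\,\chi_2(\kk')\,p_0(\nn_0,\kk)\,p_2(\nn_2,\kk')\,\frac{f_b(\kk+\nn_1+\kk')}{f_{b_0}(\kk)\,f_{b_2}(\kk')}.
\]
In the FV model this is Proposition 3.6 of \cite{ALR23}. Their case A corresponds to all $a_j>0$, and their cases B and C to all $a_j=0$. The indicators have a plain meaning. A value that is not an atom of $\alpha$ cannot be drawn from $\alpha$ twice, so it must be carried across every interval that separates two of its occurrences.

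\subsection{Predictive distributions}

We close with the law of additional observations taken at $t_i$. Write $\alpha_\mm=\alpha+\sum_jm_j\delta_{y_j}$, and let $H$ be a set of $n$ new labels.

\begin{corollary}
Given $\YY$, in the FV model $n$ further observations from $X_{t_i}$ have law
\[
\sum_{\mm\in\MM}w_\mm\,\frac{\alpha_\mm^{(H)}(\d\yy)}{(\theta+|\mm|)^{(n)}}.
\]
In the DW model, a further draw has size $n$ and elements in $\d\yy$ with probability
\[
\sum_{\mm\in\MM}w_\mm\,\frac{(\beta+b)^{\theta+|\mm|}}{n!\,(\beta+b+1)^{\theta+|\mm|+n}}\,\alpha_\mm^{(H)}(\d\yy).
\]
\end{corollary}

\begin{proof}
Integrate $x^H(\d\yy)$, respectively $e^{-|x|}x^H(\d\yy)/n!$, against the mixture in Theorem \ref{main}, using \eqref{conj}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Antoniak(1974)]{A74}
Antoniak, C.E. (1974). Mixtures of Dirichlet processes with applications to Bayesian nonparametric problems. \emph{Ann. Statist.} \textbf{2}, 1152--1174.

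\bibitem[Ascolani et~al.(2024)]{ADR24}
Ascolani, F., Damato, S. and Ruggiero, M. (2024). An R package for nonparametric inference on dynamic populations with infinitely many types. arXiv:2409.15539.

\bibitem[Ascolani et~al.(2023)]{ALR23}
Ascolani, F., Lijoi, A. and Ruggiero, M. (2023). Smoothing distributions for conditional Fleming--Viot and Dawson--Watanabe diffusions. \emph{Bernoulli} \textbf{29}, 1410--1434. arXiv:2204.12738.

\bibitem[Blackwell and MacQueen(1973)]{BM73}
Blackwell, D. and MacQueen, J.B. (1973). Ferguson distributions via P\'olya urn schemes. \emph{Ann. Statist.} \textbf{1}, 353--355.

\bibitem[Capp\'e et~al.(2005)]{CMR05}
Capp\'e, O., Moulines, E. and Ryd\'en, T. (2005). \emph{Inference in Hidden Markov Models}. Springer.

\bibitem[Chaleyat-Maurel and Genon-Catalot(2006)]{CG06}
Chaleyat-Maurel, M. and Genon-Catalot, V. (2006). Computable infinite-dimensional filters with applications to discretized diffusion processes. \emph{Stochastic Process. Appl.} \textbf{116}, 1447--1467.

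\bibitem[Dalla Pria et~al.(2025)]{DRS25}
Dalla Pria, M., Ruggiero, M. and Span\`o, D. (2025). Exact inference via quasi-conjugacy in two-parameter Poisson--Dirichlet hidden Markov models. arXiv:2512.22098.

\bibitem[Ethier and Griffiths(1993a)]{EG93a}
Ethier, S.N. and Griffiths, R.C. (1993a). The transition function of a Fleming--Viot process. \emph{Ann. Probab.} \textbf{21}, 1571--1590.

\bibitem[Ethier and Griffiths(1993b)]{EG93b}
Ethier, S.N. and Griffiths, R.C. (1993b). The transition function of a measure-valued branching diffusion with immigration. In \emph{Stochastic Processes: A Festschrift in Honour of Gopinath Kallianpur}, 71--79. Springer.

\bibitem[Ferguson(1973)]{F73}
Ferguson, T.S. (1973). A Bayesian analysis of some nonparametric problems. \emph{Ann. Statist.} \textbf{1}, 209--230.

\bibitem[Kon Kam King et~al.(2021)]{KKK21}
Kon Kam King, G., Papaspiliopoulos, O. and Ruggiero, M. (2021). Exact inference for a class of hidden Markov models on general state spaces. \emph{Electron. J. Stat.} \textbf{15}, 2832--2875.

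\bibitem[Lo(1982)]{L82}
Lo, A.Y. (1982). Bayesian nonparametric statistical inference for Poisson point processes. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{59}, 55--66.

\bibitem[Papaspiliopoulos and Ruggiero(2014)]{PR14}
Papaspiliopoulos, O. and Ruggiero, M. (2014). Optimal filtering and the dual process. \emph{Bernoulli} \textbf{20}, 1999--2019.

\bibitem[Papaspiliopoulos et~al.(2016)]{PRS16}
Papaspiliopoulos, O., Ruggiero, M. and Span\`o, D. (2016). Conjugacy properties of time-evolving Dirichlet and gamma random measures. \emph{Electron. J. Stat.} \textbf{10}, 3452--3489.

\bibitem[Tavar\'e(1984)]{T84}
Tavar\'e, S. (1984). Line-of-descent and genealogical processes, and their applications in population genetics models. \emph{Theoret. Popul. Biol.} \textbf{26}, 119--164.

\bibitem[Walker et~al.(2007)]{WHN07}
Walker, S.G., Hatjispyros, S.J. and Nicoleris, T. (2007). A Fleming--Viot process and Bayesian nonparametrics. \emph{Ann. Appl. Probab.} \textbf{17}, 67--80.

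\end{thebibliography}

\end{document}
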